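\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\nir}[1]{\|#1\|_{\IR}}

\begin{document}

\title{Untruncated $c$-function and infrared central charge of the sine-Gordon model from correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated functional renormalization group flows of the sine-Gordon model give a change of central charge $\Delta c$ that depends on the trajectory and misses the expected value by up to $20\%$. We show that the untruncated $c$-function with mass cutoff stays in $[0,1]$ and runs from exactly $1$ to exactly $0$. The main step is a proof that the infrared central charge vanishes. It combines reflection positivity with an operator form of Ginibre's inequality, and uses neither integrability nor a mass gap. It therefore also covers the non-integrable models with a mass term or with non-negative higher harmonics. When all frequencies satisfy $\beta^2<4\pi$ the proof is complete, including the removal of the cutoffs. For $4\pi\le\beta^2<8\pi$ the result follows from standard properties of the renormalized theory, which we state but do not prove in that range.
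\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) describes a two-dimensional field theory as a trajectory between two conformal theories. Zamolodchikov's $c$-theorem \cite{Zam} orders the end points by their central charge. The loss $\Delta c=c_{\rm UV}-c_{\IR}$ is a second moment of the correlations of the trace of the stress tensor \cite{Cardy}, or equivalently the total mass of a positive spectral measure \cite{CFL}. The theorem does not say how large the loss is. That depends on where the trajectory ends, which is a strong-coupling question.

The sine-Gordon (SG) model is a standard test case. For $\beta^2<8\pi$ it is a relevant perturbation of the free boson, so $c_{\rm UV}=1$. Its factorized scattering solution contains only massive particles \cite{ZZ}, so one expects $\Delta c=1$. This sum rule has been checked in field theory \cite{Naon,KKP} and derived for the equivalent two-component plasma \cite{JKS}. Those works rely on the exact solution, on formal expansions or on screening hypotheses. Rigorous infrared (IR) results concern weak coupling \cite{Yang}, the free fermion point $\beta^2=4\pi$ \cite{BW} and, in a recent preprint, the marginal point $\beta^2=8\pi$ \cite{Bha}. With higher harmonics there is no exact solution, and the answer depends on the potential: the double SG model can flow to the Ising fixed point \cite{DM}.

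In the functional RG (FRG), Codello, D'Odorico and Pagani introduced a running central charge $c_k$ \cite{CDP}. Bacs\'o, Defenu, Trombettoni and N\'andori \cite{BDTN} evaluated it for the SG model in a single-harmonic truncation with wave-function renormalization. For $\beta^2<8\pi$ they found $\Delta c$ within $1\%$ of unity at small $\beta$ and within about $20\%$ elsewhere. The value depended on the trajectory. Moreover the couplings and $c_k$ had to be run with different regulators, because the flow with mass cutoff did not converge. Later FRG work gave a perturbative $c$-function \cite{Oak} and accurate masses and expectation values \cite{DD}, but the recent account \cite{review} still reports the $c$-function of \cite{BDTN}.

Here we remove the truncation and prove that $\Delta c=1$ on every trajectory, with one regulator throughout. The value $c_{\IR}=0$ is derived rather than assumed, for every potential with non-negative Fourier amplitudes. We know of no earlier proof of the sum rule on an interval of $\beta$, or for the non-integrable models. The proof is unconditional for $\beta^2<4\pi$. In the rest of the range it rests on properties (U1)--(U3) of Sec.~\ref{sec:model}.

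\section{The $c$-function in the functional renormalization group}
\label{sec:frg}

The effective average action obeys \cite{Wett}
\begin{equation}
k\partial_k\Gamma_k=\tfrac12{\rm Tr}\big[k\partial_kR_k\,(\Gamma_k^{(2)}+R_k)^{-1}\big].
\end{equation}
We take the mass cutoff $R_k=k^2$, for which the explicit flow of \cite{CDP} was derived. We work directly with the solution, that is, with the functional integral containing the extra term $\frac12k^2\phi^2$.

Perturb a free boson by $\sum_nu_nO_n$, where $O_n$ is even in $\phi$ and has dimension $\Delta_n<2$. A dilaton $\tau(x)$ enters through $u_n\to u_ne^{(2-\Delta_n)\tau}$, with the cutoff term held fixed. It is a source for
\begin{equation}
\Theta_u=\sum_n(2-\Delta_n)u_nO_n .
\end{equation}
The running central charge is read from the term $\frac{1-c_k}{24\pi}\int(\nabla\tau)^2$ in $\Gamma_k[\phi=0,\tau]$ \cite{CDP,Kom}. Up to terms without derivatives, the quadratic part of this functional is $\frac14\iint(\tau(x)-\tau(y))^2\av{\Theta_u(x);\Theta_u(y)}_k$, where the semicolon denotes the connected function. Expanding in gradients gives
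\begin{equation}\label{ck}
c_k=1-3\pi\int d^2x\,|x|^2\av{\Theta_u(x);\Theta_u(0)}_k ,
\end{equation}
which we adopt as the definition. For a perturbation by a mass $m$, Eq.~\eqref{ck} gives $1-c_k=\tilde m^4/(1+\tilde m^2)^2$ with $\tilde m=m/k$. Hence $k\partial_kc_k=4\tilde m^4/(1+\tilde m^2)^3$, which is the flow used in \cite{CDP,BDTN} at $\beta=0$.

For $\beta\neq0$, Ref.~\cite{BDTN} integrates $k\partial_kc_k=(k\partial_k\tilde u)^2/(1+\tilde u)^3$, where $\tilde u$ is the dimensionless amplitude. Its flow there has the form $k\partial_k\tilde u=-(2-\omega_k)\tilde u$ with $\omega_k>0$. If $\tilde u$ grows monotonically from $0$ to $\tilde u_*\le\infty$, then
\begin{equation}
\Delta c_{\rm trunc}=\int_0^{\tilde u_*}\frac{(2-\omega_k)\,\tilde u\,d\tilde u}{(1+\tilde u)^3}<\int_0^\infty\frac{2\tilde u\,d\tilde u}{(1+\tilde u)^3}=1 .
\end{equation}
So that formula falls short on every such trajectory, whatever the regulator.

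\section{The sine-Gordon model and its renormalized trajectories}
\label{sec:model}

We consider
\begin{equation}\label{action}
S=\int d^2x\Big[\tfrac12(\nabla\phi)^2+\tfrac12k^2\phi^2-\sum_{n=1}^{n_0}u_nO_n\Big],\qquad O_n=\no{\cos n\beta\phi},
\end{equation}
with $k\ge0$, $u_1>0$, $u_n\ge0$ and $\Delta_n=n^2\beta^2/4\pi<2$. We write $\Delta=\Delta_1$. The SG model proper is $n_0=1$, $k=0$.

To define the model we impose zero boundary values on a disc $D$ and use $O_n^\epsilon=(a\epsilon)^{-\Delta_n}\cos n\beta\phi_\epsilon$. Here $\phi_\epsilon$ is the field mollified with a smooth radial bump of radius $\epsilon$. The constant $a$ is fixed so that $\no{e^{i\beta\phi}}$ has the free massless two-point function $|x|^{-2\Delta}$. We take $\epsilon\to0$ and then $D\uparrow\mathbb R^2$.

With $z=x_1+ix_2=re^{i\theta}$ and $\partial=\partial_z$, the components of the stress tensor are
\begin{equation}
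T=-2\pi\,\no{(\partial\phi)^2},\qquad \Theta=\Theta_u-k^2\,\no{\phi^2}.
\end{equation}

We also use two independent copies $\phi,\phi'$, whose joint average is $\avv{\cdot}$. Put
\begin{equation}
\phi_\pm=\tfrac12(\phi\pm\phi'),\qquad X_\pm=\no{\cos\beta\phi_\pm},\qquad Y_\pm=\no{\sin\beta\phi_\pm}.
\end{equation}
The fields $X_\pm,Y_\pm$ have dimension $\Delta/2$ and carry the factor $(a\epsilon)^{-\Delta/2}$. Define
\begin{equation}\label{defs}
\delta O=O_1-O_1'=-2Y_+Y_-,\qquad \delta T=T-T'=-8\pi\,\partial\phi_+\partial\phi_-,\qquad Q(f)=\int f\,(X_++X_-).
\end{equation}

Our observables are the smeared fields $T(g)$, $O_n(g)$ and, for $k>0$, $\no{\phi^2}(g)$. We add the products $\delta O(g)Q(f)^2$ and, for real $f$, $\delta O(g)e^{iQ(f)}$, where $f$ and $g$ have disjoint supports. Linear combinations and averages over rotations are allowed. We need the following properties of the two-point functions of observables supported in disjoint discs.

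\begin{itemize}
\item[(U1)] \emph{Existence.} The limits exist. They are Euclidean covariant, reflection positive, continuous, and bounded at large separation. The second-order Taylor expansion of $e^{isQ(f)}$ in $s$ holds inside them, and those of the $O_n$ are continuous at $k=0$. The vacuum is pure: $\av{\Theta(x);\Theta(0)}\to0$ as $|x|\to\infty$.
\item[(U2)] \emph{Conservation.} $\bar\partial T=\frac\pi2\partial\Theta$.
\item[(U3)] \emph{Ultraviolet fixed point.} Dilations act by $(u_n,k)\to(\lambda^{2-\Delta_n}u_n,\lambda k)$. As $u_n,k\to0$, the two-point functions of $T(g)$ and $\delta O(g)Q(f)^2$, including the mixed ones, tend to those of the free massless field. In that theory only neutral products of vertex operators contribute. As $u_n\to0$ at fixed $k>0$, the connected function of $\no{\phi^2}$ tends to its free massive value.
\end{itemize}

These properties say that the renormalized trajectory exists and starts on the Gaussian line. They impose no rate of decay at large distance.

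\medskip\noindent\textbf{Theorem.} \emph{Properties (U1)--(U3) hold if $n_0^2\beta^2<4\pi$. Whenever they hold for the model \eqref{action}, so do the following statements.}

\emph{(i) For each $k\ge0$ there is a probability measure $\sigma$ on $(0,\infty)$ such that}
\begin{align}
\av{\Theta(x);\Theta(0)}&=\frac1{24\pi^2}\int\sigma(d\mu)\,\mu^4K_0(\mu r),\label{ThTh}\\
2z^4\av{T(x)T(0)}&=\frac1{48}\int\sigma(d\mu)\,(\mu r)^4K_4(\mu r).\label{TT}
\end{align}
\emph{In particular $c_{\IR}=\lim_{r\to\infty}2z^4\av{T(x)T(0)}=0$, and}
\begin{equation}\label{sumrule}
3\pi\int d^2x\,|x|^2\av{\Theta(x);\Theta(0)}=1 .
\end{equation}

\emph{(ii) The FRG $c$-function \eqref{ck} satisfies $0\le c_k\le1$, $\lim_{k\to\infty}c_k=1$ and $\lim_{k\to0}c_k=0$.}
\medskip

Sections \ref{sec:ir} and \ref{sec:flow} prove (i) and (ii), and Sec.~\ref{sec:cutoffs} proves the first sentence.

For $n_0=1$ and $4\pi\le\beta^2<8\pi$, properties (U1)--(U3) are the usual assumptions of perturbed conformal field theory. The source $Q$ has dimension $\Delta/2<1$ and needs no subtraction by power counting. Parts of the construction are known in that range \cite{Pel,BRV,GP}, but not all that we need.

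\section{Central charge of the infrared fixed point}
\label{sec:ir}

\subsection{Spectral representation}

An observable has spin $\ell$ if it transforms under rotations about the origin like $(\partial\phi)^\ell$ at the origin. Let $A^\dagger$ be the complex conjugate of the mirror image of $A$ under $x_1\to-x_1$. It has the same spin as $A$. Let $F_A(x)$ be the two-point function of $A^\dagger$ and the translate of $A$ by $x$, in one or two copies as appropriate.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $A$ have spin $\ell\in\{0,2\}$ and support in $|x|<b$. There are $a_A\ge0$ and a positive measure $\varrho_A$ on $(0,\infty)$ such that, for $r>2b$,}
\begin{equation}\label{KL}
F_A(x)=e^{-2i\ell\theta}\Big[\frac{a_A}{r^{2\ell}}+\int\varrho_A(d\mu)\,K_{2\ell}(\mu r)\Big].
\end{equation}

This is the K\"all\'en--Lehmann representation, and we recall its derivation \cite{OS,CFL}. Reflection positivity and boundedness give
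\[
F_A(x)=\int e^{-Ex_1+ipx_2}\,d\nu(E,p),\qquad x_1>2b,
\]
with $\nu\ge0$ supported in $E\ge0$. Rotation covariance reads $\partial_\theta F_A=-2i\ell F_A$. By uniqueness of the transform it is equivalent to $(p\partial_E+E\partial_p)\nu=-2\ell\nu$. So the support of $\nu$ is boost invariant, and hence lies in $|p|\le E$.

Inside the cone put $(E,p)=\mu(\cosh\eta,\sinh\eta)$. There $d\nu=\frac12e^{-2\ell\eta}d\eta\,\varrho_A(d\mu)$, which gives the integral in \eqref{KL}. On the rays $p=\mp E$ the measure is a multiple of $E^{\pm2\ell-1}dE$. This is locally finite only for $\ell=2$ and $p=-E$, and then it gives a multiple of $z^{-4}$. An atom at the origin is possible only for $\ell=0$. This proves the lemma.

Smearing with a radial function $g$ of unit integral leaves $a_A$ unchanged and multiplies $\varrho_A$ by $[\int g\,I_0(\mu|x|)]^2$. Hence \eqref{KL} also holds for the point fields $T$ and $\Theta$.

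The function $t^4K_4(t)$ decreases from $48$ to $0$. For spin-two observables we therefore have, on the positive real axis,
\begin{equation}\label{norm}
\nir{A}^2:=a_A=\lim_{r\to\infty}r^4F_A(r)\le r^4F_A(r)\qquad(r>2b).
\end{equation}
Each $F_A(r)$ is a non-negative quadratic form in $A$, so $\nir{\cdot}$ is a seminorm. The inequality in \eqref{norm} lets us bound an IR quantity at any finite distance.

Apply Lemma 1 to $\Theta-\av\Theta$ and to $T$. In the first case the constant term vanishes by (U1), so \eqref{ThTh} defines a positive measure $\sigma$. By (U2), $\bar\partial^2\av{TT}=(\pi/2)^2\partial^2\av{\Theta;\Theta}$. Since
\[
\partial^2K_0(\mu r)=\bar\partial^2\big[e^{-4i\theta}K_4(\mu r)\big]=\tfrac14\mu^2e^{-2i\theta}K_2(\mu r),
\]
we get $\varrho_T=(\pi/2)^2\varrho_\Theta$. That is,
\begin{equation}\label{TTc}
2z^4\av{T(x)T(0)}=c_{\IR}+\frac1{48}\int\sigma(d\mu)(\mu r)^4K_4(\mu r),\qquad c_{\IR}=2a_T\ge0 .
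\end{equation}
By (U3) the left side tends to $1$ as $r\to0$. Using $\int_0^\infty t^3K_0(t)\,dt=4$, we obtain
\begin{equation}\label{cardy}
3\pi\int d^2x\,|x|^2\av{\Theta(x);\Theta(0)}=\int\sigma(d\mu)=1-c_{\IR}.
\end{equation}
In particular $\sigma$ is finite, and dominated convergence in \eqref{ThTh} gives
\begin{equation}\label{decay}
\av{\Theta(x);\Theta(0)}=o(r^{-4}).
\end{equation}
So far this is the usual $c$-theorem. It remains to show that $c_{\IR}=0$.

\subsection{An operator form of Ginibre's inequality}

Keep $\epsilon$ and $D$ finite. Under the free measure, $\phi_+$ and $\phi_-$ are independent and have half the covariance of $\phi$. The interaction of the two copies is a scalar product,
\[
\sum_nu_n\int_D(O_n+O_n')=(\alpha_+,\alpha_-),
\]
where $\alpha_\pm\in L^2(D;\mathbb R^{n_0})$ has components $\sqrt{2u_n}\,\no{\cos n\beta\phi_\pm}$. This is where $u_n\ge0$ is used.

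Let $e(\alpha)$ be the exponential vectors of the bosonic Fock space over this space, so that $(e(\alpha),e(\alpha'))=e^{(\alpha,\alpha')}$. For a real functional $H$ define the vector $\Psi_H=\mathbb E[H(\phi_+)e(\alpha_+)]$, where $\mathbb E$ is the free average. If $Z$ is the partition function of one copy, then
\begin{equation}\label{gin}
Z^2\avv{H(\phi_+)H(\phi_-)}=\|\Psi_H\|^2\ge0 .
\end{equation}

This is Ginibre's inequality \cite{Gin}, applied to the SG model in \cite{FP}. For each of the functionals $P=\cos\phi(f)$ and $P=-\phi(f)^2$, the difference $P-P'$ has the form $-H(\phi_+)H(\phi_-)$. So \eqref{gin} shows that any two of them have non-negative covariance. In particular all the terms of $\Theta$ are positively correlated, and \eqref{decay} gives, after the cutoffs are removed,
\begin{equation}\label{Odecay}
0\le\av{O_1(x);O_1(0)}\le\frac{\av{\Theta(x);\Theta(0)}}{(2-\Delta)^2u_1^2}=o(r^{-4}).
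\end{equation}

The new ingredient is to insert a unitary operator in \eqref{gin}.

\medskip\noindent\textbf{Lemma 2.} \emph{For every real $f\in L^2(D)$, at any values of the cutoffs,}
\begin{equation}\label{weyl}
\big|\avv{\delta O(x)\,\delta O(y)\,e^{iQ(f)}}\big|\le2\,e^{\|f\|_2^2/4u_1}\,\av{O_1(x);O_1(y)} .
\end{equation}

To prove it, let $\xi=(f/\sqrt{2u_1},0,\dots,0)$. Let $U$ be the unitary Weyl operator that displaces by $i\xi$. For real $\alpha,\alpha'$,
\[
(e(\alpha),Ue(\alpha'))=\exp\big[(\alpha,\alpha')+i(\xi,\alpha+\alpha')-\tfrac12\|\xi\|^2\big].
\]
Since $(\xi,\alpha_++\alpha_-)=Q(f)$, it follows that
\[
Z^2\avv{H(\phi_+)H(\phi_-)e^{iQ(f)}}=e^{\|f\|_2^2/4u_1}(\Psi_H,U\Psi_H).
\]
Now use $|(\Psi_H,U\Psi_H)|\le\|\Psi_H\|^2$ with $H(\phi_\pm)=Y_\pm(x)Y_\pm(y)$. By \eqref{defs}, $4H(\phi_+)H(\phi_-)=\delta O(x)\delta O(y)$, and the average of this product is $2\av{O_1(x);O_1(y)}$. This gives \eqref{weyl}.

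The constant in \eqref{weyl} depends neither on the cutoffs nor on $|x-y|$.

\subsection{A spin-two observable without massless component}

Let $g\ge0$ be smooth and radial, with unit integral and support near the origin. Let $f=f_0(r)e^{-i\theta}$, where $f_0\ge0$ is smooth, not identically zero, and supported in $\frac12<r<1$. Put $f_\chi=2\,{\rm Re}(e^{i\chi}f)$ and
\begin{equation}
A_s=\int_0^{2\pi}\frac{d\chi}{2\pi}\,e^{-2i\chi}\,\delta O(g)\,\frac{2-2\cos sQ(f_\chi)}{s^2},\qquad A_0=\delta O(g)\,Q(f)^2 .
\end{equation}
These observables have spin two and are supported in the unit disc, and $A_0$ is the limit of $A_s$ as $s\to0$.

Fix $s\ne0$. The function $F_{A_s}(r)$ is a superposition of terms as in \eqref{weyl}, with $x$ near $0$ and $y$ near $r$. The test functions in these terms have $L^2$ norms bounded independently of $r$. By \eqref{Odecay}, $F_{A_s}(r)=o(r^{-4})$, so $\nir{A_s}=0$. Using \eqref{norm} at $r=3$ and then (U1),
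\[
\nir{A_0}\le\nir{A_0-A_s}\le9\,F_{A_0-A_s}(3)^{1/2}\longrightarrow0\qquad(s\to0).
\]
Thus
\begin{equation}\label{null}
\nir{A_0}=0\quad\text{at every point of every trajectory.}
\end{equation}

\subsection{Comparison at the ultraviolet fixed point}

We now evaluate $A_0$ in the free massless theory, whose two-point functions we denote by $F^0$. We claim that for a suitable $\kappa\ne0$
\begin{equation}\label{free}
F^0_{A_0-\kappa\,\delta T(g)}(r)=O(r^{-4-2\Delta}).
\end{equation}

Write each product of vertex operators in $A_0$ as a Coulomb factor times one normal-ordered exponential. The Coulomb factors are integrable, because their worst singularity is $|y-y'|^{-\Delta}$ with $\Delta<2$. Expand the exponential in a Taylor series about the origin. The series converges in correlations with distant observables. It expresses $A_0$ as a sum of scaling fields of spin two.

Each of these fields contains at least two derivatives. Each is also odd under $\phi_+\to-\phi_+$ and under $\phi_-\to-\phi_-$, because $A_0$ is. The only such field of dimension two is $\partial\phi_+\partial\phi_-$. The other neutral fields have dimension at least $4$. The charged ones have odd charge in both $\phi_+$ and $\phi_-$, so their dimension is at least $2+\Delta$. Equation \eqref{free} therefore holds once $\kappa$ is chosen to cancel $\partial\phi_+\partial\phi_-$.

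The neutral part of $A_0$ comes from the term $-4\int g\,Y_+Y_-\,X_+(f)X_-(f)$. Let $z,w$ be the complex coordinates of $x,y$. The neutral part of $Y_\pm(x)X_\pm(y)$ is
\[
\tfrac12|z-w|^{-\Delta}\,\no{\sin\beta(\phi_\pm(x)-\phi_\pm(y))}
=\tfrac\beta2|z-w|^{-\Delta}\big[(z-w)\partial\phi_\pm+{\rm c.c.}\big]+\dots
\]
Comparing with $\delta T$ in \eqref{defs} gives
\begin{equation}
\kappa=\frac\Delta2\int d^2x\,g(x)J(x)^2,\qquad J(x)=\int d^2y\,f(y)\,\frac{z-w}{|z-w|^{\Delta}} .
\end{equation}
The function $J$ is continuous near $0$, and $J(0)=-\int f_0\,|y|^{1-\Delta}d^2y\ne0$. So $\kappa\ne0$ if the support of $g$ is small enough. We fix such a $g$.

Return to the interacting theory. Rotation invariance gives $\av T=0$, so $\nir{\delta T(g)}^2=2a_T=c_{\IR}$. By \eqref{null} and \eqref{norm}, for every $r>2$,
\begin{equation}\label{key}
|\kappa|^2c_{\IR}=\nir{A_0-\kappa\,\delta T(g)}^2\le r^4F_{A_0-\kappa\,\delta T(g)}(r).
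\end{equation}
The number $c_{\IR}$ is invariant under dilations, while $A_0$ and $\kappa$ do not depend on the couplings. We may therefore move along the trajectory towards the ultraviolet, $\lambda\to0$, at fixed $r$. By (U3) and \eqref{free},
\[
|\kappa|^2c_{\IR}\le r^4F^0_{A_0-\kappa\,\delta T(g)}(r)=O(r^{-2\Delta}).
\]
Letting $r\to\infty$ gives $c_{\IR}=0$. Together with \eqref{TTc} and \eqref{cardy}, this proves (i).

\section{$c$-function along the whole trajectory}
\label{sec:flow}

Apply \eqref{sumrule} at $k>0$ and insert $\Theta=\Theta_u-k^2\no{\phi^2}$. This gives a second exact formula for the function \eqref{ck}:
\begin{equation}\label{ck2}
c_k=3\pi\int d^2x\,|x|^2\Big[k^4\av{\no{\phi^2}(x);\no{\phi^2}(0)}_k-2k^2\av{\no{\phi^2}(x);\Theta_u(0)}_k\Big].
\end{equation}
By Ginibre's inequality both terms in \eqref{ck2} are non-negative, and so is the integrand in \eqref{ck}. Hence $0\le c_k\le1$.

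Let $k\to0$. The integrand in \eqref{ck} is non-negative and converges, away from the origin, to its value at $k=0$. Fatou's lemma and \eqref{sumrule} at $k=0$ give $\liminf(1-c_k)\ge1$. So $c_k\to0$.

By scaling, the limit $k\to\infty$ is the limit $u_n\to0$ at fixed $k$. Apply Fatou's lemma to the first term of \eqref{ck2} and use (U3). This gives
\[
\liminf c_k\ge3\pi k^4\int d^2x\,|x|^2\,\frac{K_0(kr)^2}{2\pi^2}=1 .
\]
This proves (ii).

Part (i) also gives $c$-functions that are strictly monotone. Let $\sigma$ be the measure of the theory with $k=0$. Zamolodchikov's function is
\begin{equation}
c_Z(r)=1-3\pi\int_{|x|<r}d^2x\,|x|^2\av{\Theta(x);\Theta(0)}=\frac14\int\sigma(d\mu)\int_{\mu r}^\infty t^3K_0(t)\,dt ,
\end{equation}
and it decreases strictly from $1$ to $0$.

As in \cite{CFL}, one may average $\sigma$ against any other continuous profile $w$ that decreases strictly from $w(0)=1$ to $w(\infty)=0$. The result $\bar c_k=\int\sigma(d\mu)\,w(\mu^2/k^2)$ is strictly monotone in $k$, with limits $1$ and $0$. The free-field profile of the mass cutoff is $w(t)=1-t^2/(1+t)^2$. For this choice
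\begin{equation}
k\partial_k\bar c_k=\int\sigma(d\mu)\,\frac{4(\mu/k)^4}{[1+(\mu/k)^2]^3}.
\end{equation}
This is the $\beta=0$ flow of Sec.~\ref{sec:frg}, averaged over a probability distribution of masses.

Finally, take $n_0=1$ and $k=0$. Then $\hat n=u_1O_1$ is the number density of the two-component plasma with coupling $\Gamma=2\Delta$. Equation \eqref{sumrule} becomes
\begin{equation}
\int d^2x\,|x|^2\av{\hat n(x);\hat n(0)}=\frac1{12\pi(1-\Gamma/4)^2}.
\end{equation}
This is the formula of \cite{JKS}. The theorem proves it throughout the stability range $\Gamma<2$, with no screening hypothesis.

\section{Removal of the cutoffs for $\beta^2<4\pi$}
\label{sec:cutoffs}

We now assume $\Delta_n<1$ for all $n$ and verify (U1)--(U3). The methods are those of \cite{Fro,FP,LRV,JSW}. The stress tensor with an interaction cutoff was studied in \cite{FC}.

\subsection{The interaction in a disc}

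Let $B$ be a disc, $d(x)$ the distance to its boundary, and $G_B$ the Dirichlet Green function of $-\nabla^2+k^2$. Given the free field outside $B$, the field inside is $h+\zeta$. Here $(\nabla^2-k^2)h=0$, and $\zeta$ is Gaussian with covariance $G_B$. Write $\mathbb E^h$ for the average over $\zeta$.

For bounded real $v$ we claim that
\begin{equation}\label{subg}
\mathbb E^h\exp\int_Bv\,O_n^\epsilon\le\exp\big(C\|v\|_\infty+C\|v\|_\infty^2\big),
\end{equation}
uniformly in $\epsilon$, $h$ and bounded $k$.

We use the martingale method of \cite{LRV}. Write $G_B=\int_0^\infty p_t\,dt$, where $p_t$ is the heat kernel, and let $p_t^\epsilon$ be its mollification. Split $\zeta$ accordingly into independent increments, and reveal them from large $t$ to small $t$. One has
\[
\int_0^tp_s^\epsilon(x,x)\,ds\ge\frac1{2\pi}\log\frac{\min(\sqrt t,d(x))}{\epsilon}-C .
\]
So, given the increments above $t$, the average of $(a\epsilon)^{-\Delta_n}e^{in\beta\phi_\epsilon(x)}$ has modulus at most $Cm_t(x)$, where $m_t=\min(\sqrt t,d)^{-\Delta_n}$.

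The conditional averages of $\int vO_n^\epsilon$ form a continuous martingale. Its initial value is at most $C\|v\|_\infty\int d^{-\Delta_n}<\infty$, and its quadratic variation is at most
\[
C\|v\|_\infty^2\int_0^\infty dt\iint p_t^\epsilon(x,y)\,m_t(x)\,m_t(y).
\]
For $t\le1$, both $\int m_t$ and $\sup_x\int p_t^\epsilon(x,y)m_t(y)\,d^2y$ are $O(t^{-\Delta_n/2})$. For $t>1$ the integrand decays exponentially. Since $\Delta_n<1$, the quadratic variation is at most $C\|v\|_\infty^2$, and \eqref{subg} follows. The same argument applies to $X_\pm$.

Let $V=\sum_nu_n\int_BO_n$. Expanding $\mathbb E^he^V$ gives a gas of $N$ charges $q_j\in\{\pm1,\dots,\pm n_0\}$ at positions $x_j$, with weight
\begin{equation}\label{W}
W=\frac1{N!}\prod_jb_{|q_j|}\,e^{i\beta q_jh(x_j)-\frac12\beta^2q_j^2\gamma(x_j,x_j)}\prod_{i<j}e^{-\beta^2q_iq_jG_B(x_i,x_j)} .
\end{equation}
Here $\gamma=G_B-G$, with $G$ the Green function of the plane, and $b_n\ge0$ is proportional to $u_n$. The modulus $|W|$ is the weight at $h=0$.

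Up to constants, $|W|^p$ is a weight of the same type with $\beta^2$ replaced by $p\beta^2$. For $p>1$ close to $1$, the bound \eqref{subg} thus makes the mollified weights uniformly integrable. Consequently they converge in $L^1$, and $V$, $O_n(g)$ and $Q(f)$ converge in every $L^p$. Moreover
\begin{equation}\label{summable}
\sum_N\lambda^N\sum_q\int|W|<\infty\quad\text{for all }\lambda>0.
\end{equation}

By Jensen's inequality $\mathbb E^he^V\ge e^{-C}$. The average $\av\cdot^h=\mathbb E^h(\,\cdot\,e^V)/\mathbb E^he^V$ therefore has a density that is bounded in every $L^p$ and tends to $1$ as $u_n\to0$, both uniformly in $h$.

Taking $B=D$ and $h=0$ defines the model in $D$. By the Markov property of the free field, $\av\cdot^h$ is its conditional law in any $B\subset D$ given the outside. The same property gives reflection positivity when $D$ is symmetric.

\subsection{The stress tensor}

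We define $T$ and $\no{\phi^2}$ by mollifying the field of the measure just constructed. In the term \eqref{W} the field is shifted by
\[
\psi=h+i\beta\sum_jq_jG_B(\cdot,x_j).
\]
Inserting $T(g)$, with $g$ supported inside $B$, multiplies $W$ by $-2\pi\int g\,[(\partial\psi)^2+\partial_x\partial_y\gamma|_{x=y}]$. Inserting $\no{\phi^2}(g)$ multiplies it by $\int g\,[\psi^2+\gamma|_{x=y}]$.

The integrals $\int g\,\partial G_B(\cdot,y)\,\partial G_B(\cdot,y')$ are bounded uniformly in $y$, $y'$ and the mollifier. Indeed, the region within $3\max(|y-y'|,\epsilon)$ of $y$ contributes $O(1)$. Outside it, the only non-integrable term is a double pole at $y$ with constant coefficient, and its angular average vanishes.

The $T$ insertion is thus bounded by $C(1+N+\|\nabla h\|)^2$, with the supremum norm taken near the support of $g$. By \eqref{summable}, $\av{T(g)}^h$ exists, with double poles read as principal values. It is continuous in $h$ and differs from its free value by $O(\max u_n)(1+\|\nabla h\|)^2$. The same holds for $\no{\phi^2}$, with $\|h\|$ in place of $\|\nabla h\|$.

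Let $z_j$ be the complex coordinate of $x_j$, and $\partial_j=\partial/\partial z_j$. Near $x_j$, a direct expansion gives
\[
-2\pi(\partial\psi)^2=\frac{\Delta q_j^2/2}{(z-z_j)^2}+\frac{\partial_j\log W}{z-z_j}+O\big(\log|z-z_j|\big).
\]
Away from the charges $\nabla^2\psi=k^2\psi$. Hence, as distributions,
\begin{equation}\label{ward}
\bar\partial\big[-2\pi(\partial\psi)^2\big]+\frac\pi2k^2\partial(\psi^2)=\pi\sum_j\Big[(\partial_j\log W)\,\delta_{x_j}-\frac{\Delta q_j^2}2\,\partial\delta_{x_j}\Big].
\end{equation}
The corresponding combination of the $\gamma$ terms vanishes, because $\gamma$ solves the homogeneous equation in each variable.

Test \eqref{ward} against $v\in C_c^\infty(B)$, multiply by $W$ and integrate by parts in the positions. This is legitimate. The singular part of $\sum_jv(x_j)\partial_j\log W$ consists of the bounded quotients $(v(x_i)-v(x_j))/(z_i-z_j)$. For the same reason, small tubes around the diagonals give no boundary term.

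The right side becomes the insertion of $-\frac\pi2\sum_j(2-\Delta q_j^2)\,\partial v(x_j)$. The density of charges $\pm n$ represents $u_nO_n$, so this is the insertion of $-\frac\pi2\Theta_u(\partial v)$. Thus $\bar\partial T=\frac\pi2\partial\Theta$ holds in $\av\cdot^h$ for every $h$, which gives (U2).

\subsection{Infinite volume}

Lowering the free covariance amounts to adding squares $\phi(f')^2$ to the action. By Ginibre's inequality, $\av{\cos\phi(f)}$ therefore decreases when $D$ grows or $k$ decreases \cite{FP}. In comparing two domains, the interaction outside the smaller one is constant, apart from a collar that contributes $O(\epsilon^{1-\Delta_n})$.

Shifting the field and using \eqref{W} gives $\av{e^{\phi(f)}}\le e^{(f,G_Df)/2}$. So linear functionals have Gaussian tails, bounded in terms of their free variance.

For observables in two disjoint discs, the two-point function is the average of $\av{A_1}^{h_1}\av{A_2}^{h_2}$. Each factor is continuous and polynomially bounded in $h_i$, and the values of $h_i$ are linear functionals of $\phi$.

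For $k>0$ the law of $(h_1,h_2)$ is tight by the Gaussian bound, and its characteristic function is monotone in $D$. So the law converges. For $k=0$ the same is true modulo a common shift by $4\pi/\beta$, since differences of field values have bounded free variance. All our observables are invariant under that shift, so this suffices.

The two-point functions therefore converge, also for two copies. Monotonicity makes the limit independent of the sequence of discs, which gives Euclidean covariance. It also allows the limits $D\uparrow\mathbb R^2$ and $k\downarrow0$ to be exchanged, which gives continuity at $k=0$. Reflection positivity and scale covariance pass to the limit. Boundedness, continuity and the Taylor expansion in $s$ follow from the bounds above, which are uniform in $D$.

To prove clustering, let $f_x'$ be a distant translate of $f'$. Replace the plane by two disjoint discs of radius $R$ around the two supports. Monotonicity and Ginibre's inequality give
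\[
\av{\cos\phi(f)}\av{\cos\phi(f')}\le\av{\cos\phi(f)\cos\phi(f'_x)}\le\av{\cos\phi(f)}_R\av{\cos\phi(f')}_R .
\]
Let $|x|\to\infty$ and then $R\to\infty$. The cosines cluster, and they span a dense subspace of the even square-integrable functions of $h$. Since $\av{\Theta(g)}^h$ is such a function, $\Theta$ clusters too. This completes (U1).

\subsection{The ultraviolet limit}

Fix two of the observables in (U3), and a disc $B$ of large radius $R$ around both. As $u_n\to0$, their conditional averages in small discs tend to the free ones, and the conditional density in $B$ tends to $1$. Up to $o(1)$, their two-point function is therefore $\mathbb E^h(A_1A_2)$ averaged over $h$. This quantity is given by Wick's theorem.

By the Gaussian bound, the moments of $h$ are controlled by the covariance $-\gamma$. As $k\to0$, this gives $\nabla h=O(1/R)$ on the supports, in every $L^p$. On the supports one also has $G_B=-\frac1{2\pi}\log(|x-y|/R)+O(R^{-2})$ in this limit.

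Non-neutral products of vertex operators are thus suppressed by a power of $R$. The neutral ones, and the derivative fields, tend to their free massless values as $R\to\infty$. At fixed $k>0$, both $h$ and $\gamma$ tend to zero on the supports, which gives the free massive values. This proves (U3) and completes the proof of the theorem.

\section{Conclusions}

The trajectory dependence of $\Delta c$ found in \cite{BDTN} comes from the truncation. The untruncated $c$-function with mass cutoff lies between $0$ and $1$ and has exactly these limits. The same is true in the presence of non-negative higher harmonics, where no exact solution is available.

The argument has three steps. The $c$-theorem forces the correlations of the cosine to decay faster than $r^{-4}$. Lemma 2 transfers this decay to a spin-two observable. Reflection positivity then allows that observable to be compared with the stress tensor near the ultraviolet fixed point, where the comparison is a free-field calculation. Some condition on the signs of the amplitudes is needed, in view of the Ising point of the double SG model \cite{DM}.

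The result has three limitations. For $4\pi\le\beta^2<8\pi$ we have assumed (U1)--(U3), and a construction verifying them would make the theorem unconditional there. We have proved monotonicity for $c_Z$ and $\bar c_k$, but not for $c_k$ itself. Finally, we have shown that $\sigma$ has total mass one on $(0,\infty)$, but not that its support stays away from zero.

\end{document}
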